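\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Deg}{\operatorname{Deg}}

\begin{document}
\title{The $L^p$-Liouville property on graphs for $p\leq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Infinite weighted graphs, $L^p$-Liouville property, Bakry--\'Emery curvature, Laplacian cut-off functions}
\subjclass[2020]{05C63, 31C20, 53C21, 39A12}

\begin{abstract}
In this paper we answer a question of Adriani and Setti on geometric conditions for the $L^p$-Liouville property of weighted graphs when $0<p\leq1$. We prove that P.~Li's theorem holds on every complete, locally finite graph: if the finite dimensional Bakry--\'Emery curvature is at least $-C\rho^2$, where $\rho$ is an intrinsic distance, then all $L^1$ sub-harmonic functions are constant. Nothing else is required of the degree, the weights or the measure. For finite jump size we obtain the optimal integral condition on the curvature. In contrast, the theorem of Li and Schoen for $p<1$ fails on graphs: there is a graph of bounded degree which satisfies $CD(0,10)$ and carries a non-constant harmonic function lying in $L^p$ for every $p<1$. In a class of graphs containing this example, we show that the theorem is restored if the measure decays at an exponential rate smaller than $\delta p/(1-p)$, and that this is sharp up to the value of $\delta$.
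\end{abstract}

\maketitle

\section{Introduction}

Liouville theorems for integrable sub-harmonic functions are one of the basic links between the geometry of a space at infinity and its function theory. On a complete Riemannian manifold, Yau \cite{Yau} proved that a non-negative sub-harmonic function in $L^p$ is constant if $1<p<\infty$, and Karp \cite{Karp} and Sturm \cite{Sturm} replaced integrability with growth conditions. For $p\leq1$ completeness is no longer enough, and curvature comes into play. Li and Schoen \cite{LS} obtained the Liouville property for all $p>0$ when $\mathrm{Ric}\geq0$, and Li \cite{Li} obtained it for $p=1$ when $\mathrm{Ric}\geq-C(1+r^2)$.

On weighted graphs the range $p>1$ is well understood. Hua and Keller \cite{HK} extended the theorems of Yau and Karp to graphs which are complete with respect to an intrinsic metric; see \cite{KLW} and the recent survey \cite{KLS}. Much less is known for $p\leq1$. The Liouville property holds for an elementary reason if all infinite paths have infinite measure, in particular if the measure is bounded below (see \cite{KL} and \cite[Theorem 4.1]{KLS}). For $p=1$ it holds for the normalized Laplacian \cite{HJ}. On the other hand, there are complete graphs with non-constant harmonic functions in $L^p$ for all $p\leq1$, see \cite{HK}.

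This led Adriani and Setti \cite[Section 1]{AS} to ask whether some geometric condition yields an $L^p$-Liouville theorem for $p\leq1$. Their own results concern non-negative \emph{super}-harmonic functions in $L^1$, which can be compared with the Green function. No such comparison is available for sub-harmonic functions, or for harmonic functions which change sign.

In this paper we answer the question in terms of the curvature-dimension condition $CD(-K,n)$ of Bakry and \'Emery. The answer is different for $p=1$ and for $p<1$.

For $p=1$ we prove Li's theorem in full (Theorem \ref{thm:L1}). On a complete graph satisfying $CD(-C\rho^2,n)$, where $\rho$ is an intrinsic distance and $n<\infty$, every sub- or super-harmonic function in $L^1$ is constant, and $L^1$ solutions of the heat equation are determined by their initial data. If the jump size is finite, $C\rho^2$ may be replaced by $k(\rho)^2$, where $k$ is a mildly regular function with
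\[
\int_1^\infty\frac{dr}{k(r)}=\infty .
\]
There is a counterexample whenever this integral converges. Neither completeness nor the finiteness of $n$ can be dropped, and non-negative Ollivier curvature is not a substitute (Examples \ref{ex:sharp}--\ref{ex:incomplete}).

For $p<1$ the discrete and the continuous theories part ways. We construct a graph of bounded degree which satisfies $CD(0,10)$ and has a non-constant harmonic function in $L^p$ for all $p<1$ (Example \ref{ex:ladder}). The obstruction is a fast decay of the measure $m$. For graphs of bounded degree satisfying $CD(0,n)$ and a one-sided ellipticity condition, we prove that the $L^p$-Liouville property holds as soon as
\[
m(x)\geq c\,e^{-\beta d(o,x)}\qquad\text{for some }\ \beta<\delta\,\frac{p}{1-p},
\]
where $\delta>0$ does not depend on $p$ (Theorem \ref{thm:Lp}). For $\beta=5p/(1-p)$ it may fail.

The main difficulty for $p=1$ is that the usual tools do not apply. Li's proof rests on Gaussian heat kernel bounds, which are not available in this generality. The gradient estimates for unbounded graph Laplacians in \cite{GL,HL} assume $\inf m>0$, in which case our problem is trivial, and those in \cite{KM} assume ellipticity. Moreover, Bochner's inequality makes the squared gradient a sub-solution, but a priori only one in $L^1$, so that applying a maximum principle to it presupposes the theorem to be proved. On manifolds one takes a square root, which needs the chain rule. We show instead that the curvature bound itself places the squared gradient in $L^2$. Combined with a conformal change of the measure, this produces cut-off functions with small Laplacian, of the kind used on manifolds in \cite{BS,Gun}.

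The paper is arranged in the following way. Section \ref{sec:setup} fixes the notation. The cut-off functions are constructed in Section \ref{sec:cutoff}. Section \ref{sec:L1} contains the $L^1$ theorem and the examples showing its sharpness, and Section \ref{sec:Lp} deals with $p<1$.

\section{Set up and preliminary facts}\label{sec:setup}

Throughout, $G=(V,b,m)$ is a connected, locally finite graph. Thus $b:V\times V\to[0,\infty)$ is symmetric and zero on the diagonal, $m:V\to(0,\infty)$, and $x\sim y$ means $b(x,y)>0$. We denote the combinatorial distance by $d$ and the space of finitely supported functions by $C_c$. We write $L^p=L^p(V,m)$, $\int f=\sum_xf(x)m(x)$ and
\[
q(x,y)=\frac{b(x,y)}{m(x)},\qquad \Deg(x)=\sum_yq(x,y),\qquad \nabla_{xy}f=f(y)-f(x).
\]
It is convenient to work with $L=-\Delta$, where $\Delta$ is the non-negative Laplacian of \cite{AS}:
\[
Lf(x)=\sum_yq(x,y)\nabla_{xy}f .
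\]
A function $u$ is sub-harmonic if $Lu\geq0$, and super-harmonic if $Lu\leq0$. The positive part of a sub-harmonic function is sub-harmonic. A non-negative super-harmonic function which vanishes at one vertex vanishes identically. We set
\[
\Gamma(f,g)(x)=\frac12\sum_yq(x,y)\nabla_{xy}f\,\nabla_{xy}g,\qquad
\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf),
\]
where $\Gamma(f)=\Gamma(f,f)$. Then $L(f^2)=2fLf+2\Gamma(f)$, and Green's formula $\int fLg=\int gLf=-\int\Gamma(f,g)$ holds if $f$ or $g$ is in $C_c$. The identity
\[
\nabla_{xy}u\,\nabla_{xy}(\eta^2u)=(\nabla_{xy}(\eta u))^2-u(x)u(y)(\nabla_{xy}\eta)^2
\]
shows that, if $u$ or $\eta$ is in $C_c$,
\begin{equation}\label{eq:cacc}
\int\Gamma(u,\eta^2u)\geq\int\Gamma(\eta u)-\int u^2\,\Gamma(\eta).
\end{equation}

\begin{defn}
Let $K:V\to[0,\infty)$ and $n\in[1,\infty]$. We say that $G$ satisfies $CD(-K,n)$ if, for every function $f$ and at every vertex,
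\[
\Gamma_2(f)\geq\frac1n(Lf)^2-K\,\Gamma(f).
\]
\end{defn}

Expanding the definition and completing a square, as in \cite{LY}, gives
\begin{equation}\label{eq:G2}
\begin{split}
\Gamma_2(f)(x)={}&\frac12(Lf(x))^2+\frac14\sum_{y,z}q(x,y)q(y,z)\big(f(x)-2f(y)+f(z)\big)^2\\
&-\frac14\sum_yq(x,y)\big(\Deg(x)+\Deg(y)\big)(\nabla_{xy}f)^2 .
\end{split}
\end{equation}
Keeping only the terms with $z=x$, we get
\begin{equation}\label{eq:G2b}
\Gamma_2(f)(x)\geq\frac12(Lf(x))^2+\sum_yq(x,y)\,\omega(x,y)(\nabla_{xy}f)^2,
\end{equation}
where $\omega(x,y)=q(y,x)-\frac14(\Deg(x)+\Deg(y))$.

\begin{defn}
We say that $G$ is complete if there is $\rho:V\to[1,\infty)$ such that $\Gamma(\rho)\leq1$ and all the sets $B_R=\{\rho\leq R\}$ are finite. We fix such a function and call $s=\sup_{x\sim y}|\nabla_{xy}\rho|\in[0,\infty]$ its jump size.
\end{defn}

If $G$ has an intrinsic pseudo metric with finite balls, one may take for $\rho$ the distance from a fixed vertex plus one. For the compatible intrinsic metrics of \cite{HK} the jump size is finite. On a complete graph the functions
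\[
\eta_R=\min\{1,(2-\rho/R)_+\}
\]
belong to $C_c$, equal $1$ on $B_R$ and satisfy $\Gamma(\eta_R)\leq R^{-2}$. We recall the $L^2$ case of Yau's theorem (see \cite{HK,KLS}), together with the maximum principle it implies.

\begin{lem}\label{lem:yau}
Let $G$ be complete.
\begin{itemize}
\item[1)] Every non-negative sub-harmonic function in $L^2$ is constant.
\item[2)] If $v_+\in L^2$ and $Lv>0$ on $\{v>0\}$, then $v\leq0$.
\end{itemize}
\end{lem}

\begin{proof}
If $u\geq0$ is sub-harmonic, \eqref{eq:cacc} and Green's formula give
\begin{equation}\label{eq:cacc2}
\int\Gamma(\eta u)\leq\int u^2\,\Gamma(\eta)\qquad\text{for all }\eta\in C_c .
\end{equation}
Taking $\eta=\eta_R$ and letting $R\to\infty$ proves 1). In 2), the function $v_+$ is sub-harmonic and $Lv_+\geq Lv>0$ on $\{v>0\}$. Since $v_+$ is constant by 1), this set is empty.
\end{proof}

Finally, given $\kappa:V\to[1,\infty)$, the conformal change of measure $\tilde m=\kappa^2m$ turns $L$ into $\tilde L=\kappa^{-2}L$. For $t>0$ we denote by $J_t=(1-t\tilde L)^{-1}$ the minimal resolvent of $(V,b,\tilde m)$, obtained by exhaustion. We will use the following standard facts (see \cite{KL,KLW}). The operator $J_t$ has a non-negative kernel and $J_t1\leq1$. If $f\geq0$ is bounded, then $J_tf$ solves $(1-t\tilde L)w=f$, and it is the smallest non-negative function with $(1-t\tilde L)w\geq f$. The resolvent identity gives
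\begin{equation}\label{eq:res}
J_{2t}f-J_tf=J_{2t}(J_tf-f),
\end{equation}
and $J_tf\to f$ pointwise as $t\to0$.

\section{Laplacian cut-off functions}\label{sec:cutoff}

Completeness controls the gradient of $\eta_R$, but not its Laplacian. In this section we use the curvature to correct this. We begin with an interpolation inequality, which will take the place of the chain rule.

\begin{lem}\label{lem:interp}
If $G$ satisfies $CD(-K,\infty)$, then every $v\in C_c$ with $0\leq v\leq1$ satisfies
\[
\int\Gamma(v)^2\leq11\int(Lv)^2+2\int K\,\Gamma(v).
\]
\end{lem}

\begin{proof}
Let $\gamma=\Gamma(v)$ and $\psi=1-v^2$, so that $0\leq\psi\leq1$. Multiplying the curvature inequality by $\psi$ and summing, we obtain
\[
0\leq\frac12\int\gamma\,L\psi-\int\psi\,\Gamma(v,Lv)+\int K\gamma .
\]
The first term equals $-\int\gamma^2-\int\gamma\,vLv$. As for the second, symmetrizing in $x$ and $y$ shows that, for every $g\in C_c$,
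\begin{align*}
-\int\psi\,\Gamma(v,g)&=\sum_{x,y}b(x,y)\,g(x)\,\frac{\psi(x)+\psi(y)}2\,\nabla_{xy}v\\
&=\int g\,\big(\psi Lv+\Gamma(\psi,v)\big).
\end{align*}
We take $g=Lv$. Since $|\nabla_{xy}\psi|\leq2|\nabla_{xy}v|$, we have $|\Gamma(\psi,v)|\leq2\gamma$, and therefore
\[
\int\gamma^2\leq3\int\gamma\,|Lv|+\int(Lv)^2+\int K\gamma .
\]
The claim follows from $3\gamma|Lv|\leq\frac12\gamma^2+\frac92(Lv)^2$.
\end{proof}

To apply this to $J_tf$ we need finitely supported approximations which are also uniformly bounded. We obtain them by duality and by a truncation modelled on the Lewy--Stampacchia inequality for the obstacle problem.

\begin{lem}\label{lem:approx}
Let $G$ be complete, $0\leq f\in C_c$, $w=J_tf$ and $H=\kappa^2-tL$. There exist $v_j\in C_c$ such that $0\leq v_j\leq w$, $v_j\to w$ pointwise, and $Hv_j\to\kappa^2f$ in $L^2$.
\end{lem}

\begin{proof}
Put $h=\kappa^2f=Hw$. We claim that $h$ lies in the $L^2$ closure of the convex cone $\{Hg:0\leq g\in C_c\}$. Otherwise, by the Hahn--Banach theorem, there is $u\in L^2$ with $\int uh<0$ and $\int uHg\geq0$ for all $0\leq g\in C_c$. The second condition says that $Hu\geq0$. Lemma \ref{lem:yau}, applied to $-u$, then gives $u\geq0$, which contradicts the first.

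Hence, given $j$, there is $0\leq g\in C_c$ such that $e=|Hg-h|$ satisfies $\|e\|_2\leq1/j$. Let $v_j$ be the pointwise infimum of all functions $v\geq0$ with $Hv\geq h-e$, that is, with
\[
\big(\kappa(x)^2+t\Deg(x)\big)v(x)\geq h(x)-e(x)+t\sum_yq(x,y)v(y)\qquad\text{for all }x.
\]
Both $g$ and $w$ are such functions, so $v_j\in C_c$ and $0\leq v_j\leq w$. The displayed inequality passes to the infimum. If $v_j(x)>0$ it is an equality at $x$, for otherwise $v_j(x)$ could be lowered. If $v_j(x)=0$, then $Hv_j(x)\leq0\leq h(x)$. Thus $h-e\leq Hv_j\leq h$ everywhere, and $Hv_j\to h$ in $L^2$.

Every pointwise limit point of $(v_j)$ solves $Hv=h$ and satisfies $0\leq v\leq w$. By minimality it equals $w$.
\end{proof}

We can now prove the estimate on which the $L^1$ theory rests.

\begin{thm}\label{thm:smooth}
Let $G$ be complete and satisfy $CD(-K_0\kappa^2,n)$, where $K_0\geq0$ is a constant, $n<\infty$ and $\kappa\geq1$. Let $f\in C_c$ and $\theta>0$ be such that
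\[
0\leq f\leq1,\qquad\Gamma(f)\leq\theta^2,\qquad\Gamma(\kappa)\leq\theta^2\kappa^2 .
\]
If $tK_0\leq1/4$ and $t\theta^2\leq1/2$, then
\[
\Gamma(J_tf)\leq24\,\theta^2\qquad\text{and}\qquad|J_tf-f|\leq6\,\theta\sqrt{nt}.
\]
\end{thm}

\begin{proof}
Write $w=J_tf$, $\gamma=\Gamma(w)$ and $z=w-f$. Then $0\leq w\leq1$, $|z|\leq1$ and $tLw=\kappa^2z$.

\emph{Step 1: $\gamma\in L^2$.} Let $v_j$ be as in Lemma \ref{lem:approx}. By \eqref{eq:cacc} with $\eta=\kappa$, and since $t\Gamma(\kappa)\leq\kappa^4/2$,
\[
\|\kappa^2v_j\|_2\,\|Hv_j\|_2\geq\int\kappa^2v_j\,Hv_j\geq\frac12\|\kappa^2v_j\|_2^2+t\int\Gamma(\kappa v_j).
\]
(This is a separation inequality of the type studied in \cite{EG}.) It follows that $\|\kappa^2v_j\|_2$ and $\int\Gamma(\kappa v_j)$ are bounded, and hence so is $\|Lv_j\|_2$. From $\kappa(x)\nabla_{xy}v_j=\nabla_{xy}(\kappa v_j)-v_j(y)\nabla_{xy}\kappa$ we get
\[
\int\kappa^2\,\Gamma(v_j)\leq2\int\Gamma(\kappa v_j)+2\int v_j^2\,\Gamma(\kappa),
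\]
which is bounded as well. By Lemma \ref{lem:interp}, $\Gamma(v_j)$ is bounded in $L^2$, and $\gamma\in L^2$ by Fatou's lemma.

\emph{Step 2: Bochner's inequality.} Fix $x\sim y$, drop the subscript $xy$, and put $\xi=\nabla\kappa/\kappa(x)$. Then
\[
\kappa(x)^{-2}\,\nabla(\kappa^2z)=\nabla w-\nabla f+(2\xi+\xi^2)z(y).
\]
Since $|\nabla w|\leq1$ and $|z|\leq1$,
\begin{align*}
\kappa(x)^{-2}\,\nabla w\,\nabla(\kappa^2z)&\geq(\nabla w)^2-|\nabla w||\nabla f|-2|\xi||\nabla w|-\xi^2\\
&\geq\tfrac12(\nabla w)^2-(\nabla f)^2-5\xi^2 .
\end{align*}
Summing over $y$ gives $\Gamma(w,\kappa^2z)\geq\kappa^2(\gamma/2-6\theta^2)$. By the curvature assumption,
\[
\frac t2L\gamma=t\,\Gamma_2(w)+\Gamma(w,\kappa^2z)\geq\frac{\kappa^4z^2}{nt}+\kappa^2\Big(\frac\gamma2-tK_0\gamma-6\theta^2\Big).
\]
As $tK_0\leq1/4$ and $\kappa\geq1$, we arrive at
\begin{equation}\label{eq:bochner}
2t\,\tilde L\gamma\geq\gamma-24\,\theta^2+\frac{4z^2}{nt}.
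\end{equation}
By Step 1, Lemma \ref{lem:yau} applies to $\gamma-24\theta^2$ and shows that $\gamma\leq24\theta^2$.

\emph{Step 3: the dimension term.} The function $U=24\theta^2-\gamma$ is non-negative, and \eqref{eq:bochner} reads $(1-2t\tilde L)U\geq4z^2/(nt)$. By minimality,
\[
J_{2t}(z^2)\leq\frac{nt}4\,U\leq6nt\,\theta^2 .
\]
Using \eqref{eq:res} and the Cauchy--Schwarz inequality we deduce
\[
|J_{2t}f-J_tf|=|J_{2t}z|\leq\theta\sqrt{6nt}.
\]
The same holds with $2^{-j}t$ in place of $t$. Summing over $j\geq1$ completes the proof, because $\sqrt6\,\sum_{j\geq1}2^{-j/2}<6$.
\end{proof}

\begin{defn}
A function $k:[1,\infty)\to[0,\infty)$ is admissible, of order $a\geq1$, if $k(r)$ is non-decreasing and $k(r)/r^a$ is non-increasing.
\end{defn}

To restore finite support we compose $J_tf$ with a fixed function, as is done with the heat flow on metric measure spaces in \cite{MN}.

\begin{thm}\label{thm:cutoff}
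Let $G$ be complete and satisfy $CD(-k(\rho)^2,n)$, with $n<\infty$ and $k$ admissible of order $a$. Let $R\geq1$, and assume that either $a=1$ or $R\geq s$. Then there is $\varphi_R:V\to[0,1]$, equal to $1$ on $B_{2R}$ and to $0$ outside $B_{3R}$, such that
\[
|L\varphi_R|\leq C\,\frac{k(R)}R\,\mathbf 1_{B_{3R}\setminus B_{2R}}+\frac C{R^2},
\]
where $C$ depends only on $n$ and $a$.
\end{thm}

\begin{proof}
Let
\[
f=\min\{1,(3-\rho/R)_+\},\qquad g=\max\{1,\rho/R\},\qquad\kappa=g^a,
\]
and $\theta=a2^{a-1}/R$. Clearly $\Gamma(f)\leq\theta^2$. Moreover $|\nabla_{xy}\kappa|\leq\theta\kappa(x)|\nabla_{xy}\rho|$ for $x\sim y$. This is obvious if $a=1$, and if $R\geq s$ it follows from the mean value theorem, since $g(y)\leq2g(x)$. Thus $\Gamma(\kappa)\leq\theta^2\kappa^2$. Admissibility gives $k(\rho)\leq k(R)\kappa$. We may therefore apply Theorem \ref{thm:smooth} with $K_0=k(R)^2$ and
\[
t^{-1/2}=2k(R)+18\,\theta\sqrt n .
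\]
The function $w=J_tf$ satisfies $\Gamma(w)\leq24\theta^2$ and $|w-f|\leq6\theta\sqrt{nt}\leq1/3$. On $B_{3R}$ we also have
\[
|Lw|=\frac{\kappa^2|w-f|}t\leq6\cdot9^a\,\theta\sqrt n\,\big(2k(R)+18\,\theta\sqrt n\big).
\]
Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1/3]$ and $\chi=1$ on $[2/3,\infty)$, and set $\varphi_R=\chi(w)$. Then $\varphi_R$ takes the required values on $B_{2R}$ and outside $B_{3R}$, and $\chi'(w)$ vanishes on both sets. By Taylor's formula,
\[
|L\varphi_R-\chi'(w)Lw|\leq\|\chi''\|_\infty\,\Gamma(w),
\]
and the estimate follows.
\end{proof}

\section{The $L^1$-Liouville theorem}\label{sec:L1}

In this section we prove the discrete version of Li's theorem, and then test each of its assumptions on examples.

\begin{thm}\label{thm:L1}
Let $G$ be a complete graph and $n<\infty$. Assume one of the following:
\begin{itemize}
\item[1)] $G$ satisfies $CD(-C\rho^2,n)$ for some constant $C>0$;
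\item[2)] the jump size is finite and $G$ satisfies $CD(-k(\rho)^2,n)$, where $k>0$ is admissible and $\int_1^\infty dr/k(r)=\infty$.
\end{itemize}
Then every sub-harmonic or super-harmonic function in $L^1$ is constant. Moreover, a solution of $\partial_tu=Lu$ on $[0,T]\times V$ with $u(0,\cdot)=0$ and $\int_0^T\|u(t,\cdot)\|_1\,dt<\infty$ vanishes identically.
\end{thm}

\begin{proof}
In case 1) let $k(r)=\sqrt C\,r$, which is admissible of order $1$. In both cases Theorem \ref{thm:cutoff} applies for all large $R$, and the numbers $c_j=\min\{1,2^j/k(2^j)\}$ have a divergent sum. For large $i$ choose $l$ such that $S=\sum_{j=i}^lc_j\geq i$, and set
\[
\Phi_i=\frac1S\sum_{j=i}^lc_j\,\varphi_{2^j}.
\]
Then $0\leq\Phi_i\in C_c$ and $\Phi_i=1$ on $B_{2^i}$. The annuli $B_{3\cdot2^j}\setminus B_{2\cdot2^j}$ are pairwise disjoint, so $\|L\Phi_i\|_\infty=O(1/i)$.

Let $u\in L^1$ be sub-harmonic. Then
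\[
0\leq\int_{B_{2^i}}Lu\leq\int\Phi_i\,Lu=\int u\,L\Phi_i\longrightarrow0,
\]
so $u$ is harmonic. Suppose that $u$ is not constant. After possibly replacing $u$ with $-u$, there are $x,y\in V$ and $c>0$ with $u(x)<c<u(y)$. The function $(u-c)_+$ is sub-harmonic and in $L^1$, hence harmonic. It is non-negative and vanishes at $x$ but not at $y$, which is impossible. The super-harmonic case follows by changing sign.

Finally, if $u$ solves the heat equation, then $\partial_t|u|\leq L|u|$ for almost every $t$. Hence
\[
\int\Phi_i\,|u(t,\cdot)|\leq\|L\Phi_i\|_\infty\int_0^T\|u(\tau,\cdot)\|_1\,d\tau\longrightarrow0 .\qedhere
\]
\end{proof}

In particular these graphs are $L^1$-Liouville in the sense of \cite{AS}. In non-negative curvature, Karp's growth condition also extends to $p=1$.

\begin{cor}\label{cor:karp}
Let $G$ be complete, with finite jump size, and satisfy $CD(0,n)$ with $n<\infty$. A non-negative sub-harmonic function $u$ is constant if
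\[
\liminf_{R\to\infty}\frac1{R^2}\int_{B_R}u=0 .
\]
This is the case if $u\in L^p$ for some $p\in(0,1)$ and $m\geq c\rho^{-2p/(1-p)}$ for some $c>0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:cutoff} with $k=0$. For $R\geq\max\{1,s\}$ the function $L\varphi_R$ is supported in $B_{4R}$, so $\int_{B_{2R}}Lu\leq CR^{-2}\int_{B_{4R}}u$. Thus $u$ is harmonic. So is $(u-\lambda)_+$ for every $\lambda>0$, and we conclude as above. For the last statement, $u^pm$ is bounded, hence $u\leq C\rho^2u^p$, and dominated convergence applies.
\end{proof}

The function $u(x)=|x|$ on $\mathbb Z$ shows that the growth rate $R^2$ is optimal.

\subsection{Sharpness of the assumptions}

The first example, a variation on those in \cite{HJ,HK}, shows that the integral condition in Theorem \ref{thm:L1} cannot be weakened.

\begin{exmp}\label{ex:sharp}
Let $k>0$ be admissible of order $a$, with $\int_1^\infty dr/k(r)<\infty$. Choose $r_0\geq1$ with $k(r_0)\geq1$, and define $k_j=k(r_j)$ and $r_{j+1}=r_j+1/k_j$. Then $r_j\to\infty$ and $k_j\leq k_{j+1}\leq2^ak_j$. On $V=\mathbb Z$ set, for $j\geq0$,
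\[
b(j,j+1)=b(-j,-j-1)=2^{-j},\qquad m(\pm j)=\frac{3\cdot4^a}{2^jk_j^2},\qquad\rho(\pm j)=r_j .
\]
We have $\Deg(\pm j)\leq4^{-a}k_j^2$, and the increments of $\rho$ at $\pm j$ are at most $2^a/k_j$. Hence $\Gamma(\rho)\leq1$, and $G$ is complete with jump size at most $1$. The degrees of $\pm j$ and of its neighbors are at most $k_j^2$, so $CD(-k(\rho)^2,2)$ holds by \eqref{eq:G2}. However, $u(\pm j)=\pm(2^j-1)$ is harmonic and
\[
\int|u|\leq6\cdot4^a\sum_{j\geq0}\frac{r_{j+1}-r_j}{k_j}\leq6\cdot8^a\int_{r_0}^\infty\frac{dr}{k(r)}<\infty .
\]
\end{exmp}

In the next two examples $V=\mathbb Z$ again, and we write $q_\pm(x)=q(x,x\pm1)$ and $v_\pm=f(x\pm1)-f(x)$.

\begin{exmp}\label{ex:dim}
The dimension must be finite. For $j\geq0$ let
\[
m(\pm j)=b(j,j+1)=b(-j,-j-1)=(j!)^{-2}.
\]
At $\pm j$ the outward rate is $1$ and, if $j\geq1$, the inward rate is $j^2$. The function $\rho(\pm j)=1+\sum_{i=1}^j1/i$ shows that $G$ is complete. Since $q_+$ is non-increasing and $q_-$ is non-decreasing on $\mathbb Z$, we have $\omega(x,x\pm1)\geq\pm\frac12(q_-(x)-q_+(x))$, and \eqref{eq:G2b} gives
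\[
\Gamma_2(f)\geq\tfrac12\,q_+q_-(v_++v_-)^2\geq0 .
\]
So $G$ satisfies $CD(0,\infty)$. Its Ollivier curvature is non-negative too, because $q_+-q_-$ is non-increasing (see \cite{MW}). Nevertheless $u(\pm j)=\pm\sum_{0\leq i<j}(i!)^2$ is harmonic, and it belongs to $L^1$ since $|u(\pm j)|\,m(\pm j)\leq2/j^2$.
\end{exmp}

\begin{exmp}\label{ex:incomplete}
Completeness is needed. Let $m(x)=6^{-x}$ and $b(x,x+1)=3^{-x}$ for $x\in\mathbb Z$. Then $Lf(x)=2^x(v_++3v_-)$, and \eqref{eq:G2b} reads
\begin{align*}
4^{-x}\,\Gamma_2(f)(x)&\geq\tfrac12(v_++3v_-)^2+3v_+^2-3v_-^2\\
&=\tfrac18(v_++3v_-)^2+\tfrac38(3v_++v_-)^2 .
\end{align*}
Thus $CD(0,8)$ holds, while $(3^x-1)_+$ is sub-harmonic and in $L^1$.
\end{exmp}

\section{The $L^p$-Liouville property for $p<1$}\label{sec:Lp}

In this section $0<p<1$. We first observe that non-negative super-harmonic functions need no curvature assumption, because the argument of \cite{Sturm,Yau} carries over to graphs.

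\begin{prop}\label{prop:super}
On a complete graph, every non-negative super-harmonic function $u\in L^p$ is constant.
\end{prop}

\begin{proof}
We may assume $u>0$. With $\eta=\eta_R$, Green's formula gives
\[
0\leq-\int\eta^2u^{p-1}Lu=\sum_{u(x)>u(y)}b(x,y)\big(u(x)-u(y)\big)\Big(\frac{\eta(x)^2}{u(x)^{1-p}}-\frac{\eta(y)^2}{u(y)^{1-p}}\Big).
\]
By the Cauchy--Schwarz inequality and concavity, the last factor is at most
\[
\frac{(\nabla_{xy}\eta)^2}{u(x)^{1-p}-u(y)^{1-p}}\leq\frac{u(x)^p\,(\nabla_{xy}\eta)^2}{(1-p)(u(x)-u(y))}.
\]
So the positive terms add up to at most $2(1-p)^{-1}R^{-2}\int u^p$. An edge with $u(x)>u(y)$ would contribute a fixed negative amount for all large $R$, a contradiction.
\end{proof}

In particular, a non-constant harmonic function in $L^p$ on a complete graph has to change sign. We now show that such functions exist even under $CD(0,n)$.

\subsection{Failure of the Li--Schoen theorem}

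The idea is to attach two very light rails to a half-line of strictly positive curvature. The rails are too light to spoil the curvature of the half-line, and their own curvature is non-negative because the walk leaves them quickly.

\begin{exmp}\label{ex:ladder}
Let $(\varepsilon_r)_{r\geq0}$ be a non-increasing sequence with
\begin{equation}\label{eq:eps}
0<\varepsilon_r\leq\frac1{20(r+3)^3},
\end{equation}
and let $b_r=(r+1)/(r+2)$ for $r\geq-1$. On $V=\mathbb N_0\times\{-1,0,1\}$ set $m(r,0)=1$ and $m(r,\pm1)=\varepsilon_r$, and let the edges be given by
\begin{gather*}
b\big((r,0),(r+1,0)\big)=b_r,\qquad b\big((r,0),(r,\pm1)\big)=10\,\varepsilon_r,\\
b\big((r,\pm1),(r+1,\pm1)\big)=\varepsilon_{r+1}/10 .
\end{gather*}
Each vertex has at most four neighbors, and
\[
\Deg(r,0)=b_{r-1}+b_r+20\varepsilon_r\leq2,\qquad10\leq\Deg(r,\pm1)\leq10.2 .
\]
In particular $G$ is complete. We claim that it satisfies $CD(0,10)$.

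On the edge joining $(r,0)$ and $(r+1,0)$, in either direction,
\begin{align*}
\omega&=\frac{2b_r-b_{r-1}-b_{r+1}}4-5(\varepsilon_r+\varepsilon_{r+1})\\
&\geq\frac1{2(r+1)(r+2)(r+3)}-10\,\varepsilon_r\geq0 .
\end{align*}
Also $\omega((r,0),(r,\pm1))\geq10-12.2/4>0$. By \eqref{eq:G2b}, $\Gamma_2(f)\geq\frac12(Lf)^2$ at each vertex $(r,0)$.

By symmetry it remains to consider $x=(r,1)$. We may assume $f(x)=0$, and we write
\[
f(r,0)=v,\qquad f(r\pm1,1)=v+\xi_\pm,\qquad f(r\pm1,0)=\zeta_\pm .
\]
Let $a_\pm=q(x,(r\pm1,1))\leq1/10$ and $S=\sum_\pm a_\pm\xi_\pm^2$. If $r=0$, the terms with index $-$ are omitted. In the first sum of \eqref{eq:G2} we keep only $z=(r\pm1,0)$. Since $b_r\geq1/2$ for $r\geq0$, these terms contribute at least
\[
\frac{10}4\sum_\pm\Big[\frac12(\zeta_\pm-2v)^2+a_\pm(\zeta_\pm-2v-2\xi_\pm)^2\Big]\geq10\sum_\pm\frac{a_\pm\xi_\pm^2}{1+2a_\pm}\geq8S,
\]
as one sees by minimizing over $\zeta_\pm$. Using $(v+\xi)^2\leq4v^2+\frac43\xi^2$, the term subtracted in \eqref{eq:G2} is at most
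\[
30.5\,v^2+5.1\sum_\pm a_\pm(v+\xi_\pm)^2\leq35\,v^2+7S .
\]
Finally, $Lf(x)=\Deg(x)v+\sum_\pm a_\pm\xi_\pm$ and $(\sum_\pm a_\pm\xi_\pm)^2\leq S/5$, so
\[
100\,v^2\leq\Big(Lf(x)-\sum_\pm a_\pm\xi_\pm\Big)^2\leq\frac87(Lf(x))^2+\frac85S .
\]
Altogether,
\[
\Gamma_2(f)(x)\geq\frac12(Lf(x))^2+S-35\,v^2\geq\frac1{10}(Lf(x))^2,
\]
which proves the claim.

Now define $h_0=1$ and, recursively,
\[
\frac{\varepsilon_{r+1}}{10\,\varepsilon_r}(h_{r+1}-h_r)=10\,h_r+\frac{h_r-h_{r-1}}{10},
\]
with the convention $h_{-1}=h_0$. The function
\[
u(r,0)=0,\qquad u(r,\pm1)=\pm h_r
\]
is harmonic, on the rails by the recursion and on the half-line by symmetry. The sequence $h_r$ is positive and increasing, so the recursion yields $\varepsilon_{r+1}h_{r+1}\leq102\,\varepsilon_rh_r$. Therefore
\[
\int|u|^p\leq2\,\varepsilon_0^p\sum_{r\geq0}102^{\,pr}\,\varepsilon_r^{1-p}.
\]
If $\varepsilon_r=\varepsilon_0e^{-r^2}$, then $u\in L^p$ for every $p\in(0,1)$. For a given $p$, since $102<e^5$, it is enough to take $\varepsilon_r=\varepsilon_0e^{-\beta r}$ with $\beta=5p/(1-p)$. Both choices satisfy \eqref{eq:eps} when $\varepsilon_0$ is small.
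\end{exmp}

\subsection{Decay of the measure and the $L^p$-Liouville property}

From now on we consider graphs for which there are constants $D,\alpha>0$ with
\begin{equation}\label{eq:class}
\Deg\leq D\qquad\text{and}\qquad\max\{q(x,y),q(y,x)\}\geq\alpha\quad\text{whenever }x\sim y .
\end{equation}
Only one of the two rates along an edge is bounded below, so the measure may decay arbitrarily fast. All the graphs of Example \ref{ex:ladder} satisfy \eqref{eq:class} with $D=11$ and $\alpha=1/10$. We fix $o\in V$ and write $|x|=d(o,x)$.

\begin{thm}\label{thm:Lp}
Let $G$ satisfy \eqref{eq:class} and $CD(0,n)$ with $n<\infty$. There is $\delta>0$, depending only on $n$ and $\alpha/D$, with the following property. If $0<p<1$ and
\[
m(x)\geq c\,e^{-\beta|x|}\qquad\text{for some }c>0\text{ and }0\leq\beta<\delta\,\frac p{1-p},
\]
then every non-negative sub-harmonic function in $L^p$, and hence every harmonic function in $L^p$, is constant.
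\end{thm}

By Example \ref{ex:ladder}, for each $p\in(0,1)$ the statement is false with $\beta=5p/(1-p)$.

Multiplying $m$ by $D$, we may assume that $D=1$ and $\alpha\leq1$. With $\sigma=\sqrt{2/\alpha}$, condition \eqref{eq:class} gives
\begin{equation}\label{eq:lip}
|\nabla_{xy}f|\leq\sigma\,\|\Gamma(f)\|_\infty^{1/2}\qquad\text{whenever }x\sim y .
\end{equation}
Since $1+L$ is a Markov operator, the heat semigroup is
\begin{equation}\label{eq:poisson}
P_t=e^{-t}\sum_{j\geq0}\frac{t^j}{j!}(1+L)^j .
\end{equation}
It is symmetric, and $P_t1=1$. As $L$ is bounded, the classical computation \cite{BGL}, in which one differentiates $P_\tau\Gamma(P_{t-\tau}f)$ and $P_\tau((P_{t-\tau}f)^2)$ in $\tau$, applies to every bounded $f$. It gives
\begin{equation}\label{eq:BE}
\frac{2t}n(LP_tf)^2\leq P_t\Gamma(f)\qquad\text{and}\qquad2t\,\Gamma(P_tf)\leq P_t(f^2).
\end{equation}

We measure the volume around $x$ at scale $r$ by
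\[
W(x,r)=\inf\Big\{\int f\ :\ f\geq0,\ f(x)\geq1,\ \Gamma(f)\leq r^{-2}\Big\}.
\]
The next lemma is proved with the modified heat equation introduced by M\"unch \cite{Mun}, and used on infinite graphs in \cite{GHH,PR} to obtain volume doubling. We give the argument because only \eqref{eq:lip} is at our disposal.

\begin{lem}\label{lem:vol}
There are $r_0,N\geq1$, depending only on $n$ and $\alpha$, and a constant $c_1>0$, such that the following hold whenever $r_0\leq r\leq R$ and $|x|\leq R$:
\begin{itemize}
\item[1)] $W(x,r)>2c_1(r/R)^N$;
\item[2)] if $\Omega\subset V$ and $m(\Omega)\leq c_1(r/R)^N$, then $P_{2r^2}\mathbf 1_\Omega(x)<1/2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A=128n$ and $r_0=2\sigma A$. We first show that
\begin{equation}\label{eq:doubling}
W(x,2r)\leq e^{2A}\,W(x,r)\qquad\text{for all }r\geq r_0 .
\end{equation}
Let $f$ be a competitor for $W(x,r)$. By truncation we may assume $f\leq1$. Consider the ordinary differential equation in $\ell^\infty(V)$
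\[
\partial_tg=Lg+\Gamma(g),\qquad g_0=Af .
\]
Put $\gamma=\Gamma(g)$ and $\mathcal L_th(y)=\sum_zq(y,z)(1+\nabla_{yz}g_t)\nabla_{yz}h$, that is, $\mathcal L_th=Lh+2\Gamma(g_t,h)$. Then
\[
\partial_t\gamma=\mathcal L_t\gamma-2\Gamma_2(g)\leq\mathcal L_t\gamma,\qquad\partial_tg=\mathcal L_tg-\gamma,\qquad\partial_tg\geq Lg .
\]
As long as $|\nabla g|\leq1$ on all edges, $\mathcal L_t$ is a bounded Markov generator. The parabolic maximum principle then gives
\[
\gamma\leq A^2/r^2,\qquad t\gamma+g\leq A,\qquad g_t\geq AP_tf\geq0 .
\]
By \eqref{eq:lip}, the first bound implies $|\nabla g|\leq1/2$ on all edges. By continuity, the solution exists and these bounds hold for all $t\geq0$.

Since $e^{2\xi}-1\geq2\xi+\xi^2$ for $\xi\geq-1/2$, we have $\partial_te^{2g}\leq Le^{2g}$. Hence
\[
2g_t\leq e^{2g_t}-1\leq P_t(e^{2Af}-1)\leq e^{2A}P_tf .
\]
Integrating the first inequality of \eqref{eq:BE} in time gives $|P_tf-f|\leq\sqrt{2nt}/r$. So, at $t=r^2/(8n)$, the function $f_1=2g_t/A$ satisfies
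\[
f_1(x)\geq1,\qquad\Gamma(f_1)\leq\frac4{At}=\frac1{4r^2},\qquad\int f_1\leq e^{2A}\int f .
\]
This proves \eqref{eq:doubling}.

If $r'\geq2\sigma R$, then by \eqref{eq:lip} every competitor for $W(x,r')$ is at least $1/2$ at $o$, so that $W(x,r')\geq m(o)/2$. Define $N$ by $2^N=e^{2A}$. Iterating \eqref{eq:doubling} we get
\[
W(x,r)\geq\frac{m(o)}2\Big(\frac r{4\sigma R}\Big)^N,
\]
which gives 1).

Finally, $F=2P_{2r^2}\mathbf 1_\Omega$ has $\int F=2m(\Omega)$, and $\Gamma(F)\leq r^{-2}$ by \eqref{eq:BE}. Under the assumption of 2), $F(x)\geq1$ would contradict 1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Let $t_0=2r_0^2$ and define $\delta$ by $\exp(t_0(e^\delta-1))=5/4$. Let $u\geq0$ be sub-harmonic, normalized so that $\int u^p\leq1$. For $\lambda>0$ the function $w=(u-\lambda)_+$ is sub-harmonic, and its support $\Omega=\{u>\lambda\}$ satisfies $m(\Omega)\leq\lambda^{-p}$. Below, $C$ denotes constants independent of $x$ and $R$.

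\emph{Step 1: $u$ grows at most polynomially.} Let $\phi(x)=e^{-\delta|x|}$ and $\epsilon=\delta-\beta(1-p)/p>0$. Since $u\leq m^{-1/p}$, the assumption on $m$ gives
\begin{equation}\label{eq:tail}
\phi\,u\leq C\,e^{-\epsilon|x|}\,u^p .
\end{equation}
In particular $\phi u\in L^1$. Given $R\geq r_0$, choose $\lambda$ so that $\lambda^{-p}=c_1(r_0/R)^N$. For all $x,y$ we have
\[
\phi(y)\mathbf 1_\Omega(y)\leq\phi(x)\big(\mathbf 1_\Omega(y)+e^{\delta d(x,y)}-1\big),
\]
and $P_{t_0}(e^{\delta d(x,\cdot)})(x)\leq5/4$ by \eqref{eq:poisson}. By Lemma \ref{lem:vol}, $P_{t_0}(\phi\mathbf 1_\Omega)$ is therefore at most $\frac34\phi$ on $\{|x|\leq R\}$, and it is at most $\frac54\phi$ everywhere. Again by \eqref{eq:poisson}, $w\leq P_{t_0}w$, so
\[
\int\phi w\leq\int\phi\mathbf 1_\Omega\,P_{t_0}w=\int w\,P_{t_0}(\phi\mathbf 1_\Omega)\leq\frac34\int_{|x|\leq R}\phi w+\frac54\int_{|x|>R}\phi w .
\]
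Rearranging and using \eqref{eq:tail},
\[
\int_{|x|\leq R}\phi w\leq\int_{|x|>R}\phi w\leq Ce^{-\epsilon R}.
\]
Thus $u(x)\leq\lambda+Ce^{(\delta+\beta)|x|-\epsilon R}$ for $|x|\leq R$. Taking $R=r_0+(\delta+\beta)|x|/\epsilon$, we conclude that
\begin{equation}\label{eq:poly}
u(x)\leq C(1+|x|)^{N/p}.
\end{equation}

\emph{Step 2: $u$ is bounded.} Fix $\tau\in(0,1)$ with $8\tau^2<2^{-2N/p}$, and now choose $\lambda$ so that $\lambda^{-p}=c_1\tau^N$. Let $R\geq r_0/\tau$ be an integer and $t=2\tau^2R^2$. We derive a Faber--Krahn inequality in the manner of \cite{CSC}. If $g$ is supported in $\Omega\cap\{|x|\leq R\}$, then the symmetry of $P_t$ and Lemma \ref{lem:vol} give
\[
\int g\,P_tg\leq\int g^2\,P_t\mathbf 1_\Omega\leq\frac12\int g^2 .
\]
By the spectral theorem $\int g(g-P_tg)\leq t\int\Gamma(g)$, and so $\int g^2\leq2t\int\Gamma(g)$.

We apply this to $g=\eta w$, where $\eta=\min\{1,(2-2|x|/R)_+\}$. We have $\Gamma(\eta)\leq2/R^2$, and $\Gamma(\eta)=0$ for $|x|>R$. Setting $I(R)=\int_{|x|\leq R}w^2$ and using \eqref{eq:cacc2}, we obtain
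\[
I(R/2)\leq2t\int w^2\,\Gamma(\eta)\leq8\tau^2I(R).
\]
On the other hand $I(R)\leq CR^{2N/p}$, by \eqref{eq:poly} and $\int u^p\leq1$. Hence
\[
I(R)\leq(8\tau^2)^jI(2^jR)\longrightarrow0\qquad\text{as }j\to\infty,
\]
that is, $u\leq\lambda$.

A bounded function in $L^p$ belongs to $L^2$, and $G$ is complete because its degree is bounded. So $u$ is constant by Lemma \ref{lem:yau}. For a harmonic function, apply this to its positive and negative parts.
\end{proof}

When both rates along each edge are bounded below, the assumption on the measure is automatic, and the theorem of Li and Schoen holds in its original form. This is the setting of the doubling theorems in \cite{Mun,PR}.

\begin{cor}
Let $G$ satisfy $CD(0,n)$ with $n<\infty$. If $\Deg$ is bounded and $\inf_{x\sim y}q(x,y)>0$, then for every $p\in(0,1]$ all non-negative sub-harmonic functions in $L^p$ are constant.
\end{cor}

\begin{proof}
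Normalize so that $\Deg\leq1$ and $q(x,y)\geq\alpha$ for $x\sim y$. Each vertex $x$ has at most $1/\alpha$ neighbors, each of measure at most $m(x)/\alpha$. Testing with $f=(1-d(x,\cdot)/r_0)_+$ therefore gives $W(x,r_0)\leq Cm(x)$. By Lemma \ref{lem:vol}, $m(x)\geq c(1+|x|)^{-N}$, and Theorem \ref{thm:Lp} applies for every $p<1$. The case $p=1$ is contained in Theorem \ref{thm:L1}.
\end{proof}

\begin{remark}
We do not know whether the finiteness of the jump size is needed in case 2) of Theorem \ref{thm:L1}. For $p<1$ and graphs outside the class \eqref{eq:class}, Corollary \ref{cor:karp} gives a sufficient polynomial lower bound on the measure, which we do not claim to be optimal.
\end{remark}

\end{document}
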